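\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Marik}{Ma\v r\'\i k}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Regular Borel Laws]{Regular Borel Laws for Uncountable\\ Families of Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper shows that the joint law of any family of random variables
indexed by $[0,1]$ extends to a Borel measure on $\R^{[0,1]}$ that is
inner regular with respect to closed sets. The same is true of every
Baire measure on a product of separable metric spaces, provided that the
number of noncompact factors is either at least $\cont$ or less than
$\aleph_\omega$. Under the continuum hypothesis this proviso is vacuous,
and if $V=L$ then separability can be dropped as well. In these cases a
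question of Ohta and Tamano is answered affirmatively. The proof records
a second, independent process in coordinates that have no effect on the
law of the first.
\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov's extension theorem assigns to a family of random variables,
indexed by a set $T$, a law on the product $\sigma$-algebra of $\R^T$.
Each set in that $\sigma$-algebra depends on countably many coordinates,
so when $T$ is uncountable there are open sets that receive no
probability. This paper extends the law to all Borel sets, in such a way
that the measure of every Borel set is the supremum of the measures of its
closed subsets. Such an extension is called \emph{regular}, and a space on
which every Baire measure has one is called a \emph{\Marik\ space}. It
will be proved, in particular, that $\R^{[0,1]}$ is a \Marik\ space.

Two classical methods come close to this result. The first is to replace
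$\R$ by $[-\infty,\infty]$. The path space is then compact, and the law
has a unique Radon extension (Nelson (1959)). That extension can be
brought back to $\R^T$ if the law is $\tau$-additive. However, Moran
(1968) and Kemperman and Maharam (1970) showed that some laws on $\R^\cont$
are not $\tau$-additive.\footnote{$\cont$ denotes the cardinal of the
continuum. Under Martin's axiom, every law on a power of $\R$ with
exponent less than $\cont$ is $\tau$-additive (Fremlin (1977)).} The whole
path space can even be covered by open sets of probability zero. The
second method is the theorem of \Marik\ (1957) that a normal, countably
paracompact space has the property now named for him. It does not apply,
because no uncountable power of $\R$ is normal (Stone (1948)).

Ohta and Tamano (1990), who took up the questions about \Marik\ spaces
raised by Wheeler (1983), proved that every Baire measure on a product of
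metric spaces has \emph{some} Borel extension. They left open whether it
has a regular one. Bogachev (2007, \S7.14) records this problem and notes
that it is open even for powers of the real line. I know of no later
progress on it. Regularity is a real additional demand: there are spaces
on which all Baire measures have Borel extensions, but not all have
regular ones. Aldaz (1997) obtained such a space from the principle
$\clubsuit$, and Kojman and Michalewski (2011) obtained one in ZFC.

The following results will be proved here.
\begin{itemize}
\item[(a)] In ZFC, a product of separable metrizable spaces is a \Marik\
space if the number of its noncompact factors is at least $\cont$
(theorem \ref{thm:large}) or less than $\aleph_\omega$ (theorem
\ref{thm:small}). If $\cont<\aleph_\omega$, then this covers every such
product.
\item[(b)] Every power of $\R$ or of $\N$ is a \Marik\ space if the least
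exponent at which $\tau$-additivity fails is a regular cardinal, as it is
under Martin's axiom (theorem \ref{thm:powers}).
\item[(c)] In (a), separability is needed only to exclude real-valued
measurable cardinals (theorem \ref{thm:metric}). Thus, if $V=L$, every
product of metric spaces is a \Marik\ space.
\end{itemize}
In particular, no counterexample to the question of Ohta and Tamano can be
constructed in ZFC.

The proof shares a starting point with Green (2019). He builds, by transfinite
recursion, a \emph{rich function}, whose sections display every countable
pattern of values. Because an event of Kolmogorov's $\sigma$-algebra
inspects only countably many coordinates, the product law can be pulled
back to any family of paths that is rich in this sense. The freedom that
remains can then be spent on a second requirement. Green spends it on
making the sections in the other variable independent too. Here it is
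spent on making certain sets of paths closed.

Specifically, a path will be drawn from the given law on a small set $M$
of coordinates, and its other coordinates will be filled in by hand. As
$M$ grows, the given law is reproduced no matter what the filling is. The
filling will be a record of a second process, called a \emph{guard}, that
can be continued through each countable stage but not through all of them.
A net of paths whose stages approach $\omega_1$ then has no limit, and
this is the source of regularity. The record is kept in many copies, so
that it cannot be erased by the growth of $M$ unless $M$ becomes too large
to carry a path at all.

Several other ingredients are borrowed. Paths that are constant off a
small set are the points of Corson's (1959) $\Sigma$-products. Their use
with closed unbounded sets imitates Dieudonn\'e's measure on $\omega_1$.
The guard in section \ref{sec:exist} is a version, of length $\omega_1$,
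of the example of Andersen and Jessen (1948), and it is built from
Bernstein sets.

The problem is not settled here in ZFC for every product. The case in
which the number of noncompact factors is at least $\aleph_\omega$ but
less than $\cont$ remains undecided in general, as does the case of
factors of real-valued measurable weight. These limitations are described
at the end of the paper.

\section{The locally null part of a law}\label{sec:null}

Measures are finite, nonnegative and countably additive. Until section
\ref{sec:metric}, $X=\prod_{t\in T}X_t$ is a product of nonempty separable
metrizable spaces, and $\kappa$ is the number of its noncompact factors.
For $M\subseteq T$, write $X_M=\prod_{t\in M}X_t$, and let $\mu_M$ be the
marginal on $X_M$ of a measure $\mu$. A \emph{box} is a product of open
sets, only finitely many of which are proper subsets of their factors.

Every continuous real function on $X$ factors continuously through a
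countable subproduct (Engelking (1989), 2.7.12). Hence the Baire
$\sigma$-algebra of $X$ is the product of the Borel $\sigma$-algebras of
the factors, and
\begin{equation}\label{eq:countable}
\text{every Baire set is determined by countably many coordinates.}
\end{equation}
Call a Baire measure \emph{extendable} if it has a regular Borel
extension. Write $\mu|B$ for the measure $E\mapsto\mu(E\cap B)$.

A Baire measure $\mu$ is \emph{$\tau$-additive} if
$\sup_i\mu(U_i)=\mu(X)$ for every upward directed cover $\{U_i\}$ of $X$
by cozero sets. Every Baire measure on a countable product has this
property, since that product is Lindel\"of. A measure dominated by a
multiple of a $\tau$-additive measure is also $\tau$-additive. The
following theorem is classical (Knowles (1967); Bogachev (2007),
\S\S7.2--7.3). A $\tau$-additive Baire measure on a completely regular
space has a regular Borel extension $\hat\mu$ such that
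\begin{equation}\label{eq:tau}
\hat\mu\Bigl(\bigcup_iU_i\Bigr)=\sup_i\hat\mu(U_i)
\quad\text{for every upward directed family of open sets.}
\end{equation}
By \eqref{eq:tau}, any intersection of closed sets of full
$\hat\mu$-measure has full measure.

At the other extreme, define $\mu$ to be \emph{locally null} if every
point lies in a box of measure zero. A nonzero, locally null measure is
not $\tau$-additive. For finite $s\subseteq T$, the support of $\mu_s$ is
a closed subset of $X_s$ having full measure. Say that a path $x$ is
\emph{$\mu$-consistent on $M$} if $x|s$ belongs to the support of $\mu_s$
for every finite $s\subseteq M$. It is immediate that
\begin{equation}\label{eq:nopath}
\text{if $\mu_A$ is locally null, then no path is $\mu$-consistent on $A$.}
\end{equation}

\begin{lemma}\label{lem:part}
If $\mu$ is not $\tau$-additive, then there is a Baire set $B$ such that
$\mu(B)>0$ and $\mu|B$ is locally null.
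\end{lemma}

\begin{proof}
Let $\{U_i\}$ be a directed cover by cozero sets with
$\sup_i\mu(U_i)<\mu(X)$. Choose an increasing sequence from the cover
whose measures approach the supremum, and let $B$ be the complement of its
union. Then $\mu(B)>0$. Directedness implies that $\mu(B\cap U_i)=0$ for
every $i$.
\end{proof}

\begin{lemma}\label{lem:size}
If $\mu$ is nonzero and locally null, then $\kappa$ is uncountable, and
$\mu_D$ is locally null for some $D\subseteq T$ with $|D|\le\kappa$.
\end{lemma}

\begin{proof}
Write $X=X'\times K$, where $K$ is compact and $X'$ has a base of
cardinality at most $\kappa+\aleph_0$. For each $x'\in X'$, finitely many
null boxes cover $\{x'\}\times K$. They also cover $V\times K$ for some
basic neighborhood $V$ of $x'$. Thus $X$ is covered by at most
$\kappa+\aleph_0$ null boxes. Since $\mu\ne0$, $\kappa$ is uncountable.
Take $D$ to be the set of coordinates that these boxes restrict.
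\end{proof}

\begin{lemma}\label{lem:reduce}
\textup{(i)} Suppose that, for each nonzero Baire measure $\mu$ on $X$,
there is a Baire set $B$ such that $\mu|B$ is nonzero and extendable. Then
$X$ is a \Marik\ space. In particular, this is so if every locally null
Baire probability on $X$ is extendable.

\textup{(ii)} The image of a regular Borel measure under a continuous,
closed map is regular.
\end{lemma}

\begin{proof}
For (i), take a maximal disjoint family of such sets $B$. It is countable.
The complement $R$ of its union is null, since otherwise the hypothesis
could be applied to $\mu|R$. The sum of the regular extensions of the
measures $\mu|B$ is a regular extension of $\mu$. The last assertion of
(i) follows from lemma \ref{lem:part}, because $\tau$-additive measures
are extendable.

For (ii), let $\Phi$ be the map. If $F\subseteq\Phi^{-1}(E)$ is closed,
then $\Phi(F)$ is a closed subset of $E$ whose preimage contains $F$.
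\end{proof}

\section{Construction of a regular measure from truncated paths}
\label{sec:trunc}

The construction in this section will be applied both to $X$ and to a
larger product, so separate notation is used for it. Let
$Z=\prod_{i\in I}Z_i$ be a product of nonempty separable metrizable
spaces, $\zeta$ a Baire probability on $Z$, and $\theta$ a regular
uncountable cardinal. It is assumed that
\begin{gather}
\zeta_M\text{ is $\tau$-additive whenever }|M|<\theta,\text{ and}
\label{eq:below}\\
\zeta_A\text{ is locally null for some }
A=\{a_\beta\mid\beta<\theta\}\subseteq I.\label{eq:at}
\end{gather}

Let $\mathcal P$ be the family of subsets of $I$ of cardinality less than
$\theta$. A subfamily is a \emph{club} if it is cofinal and closed under
unions of increasing chains of length less than $\theta$. It is
\emph{stationary} if it meets every club. Three standard facts will be
used (Jech (2003), chapter 8). Countable intersections of clubs are clubs.
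The members of $\mathcal P$ that include a given countable set, and that
are closed under a given partial function from $I$ to $I$, form a club.
Finally, if a finite subset of $M$ is assigned to each $M$ in a stationary
family, then the assignment is constant on a stationary subfamily. The
last fact is Jech's pressing-down theorem, applied finitely many times.

Identify subsets of $I$ with points of the compact space $2^I$, and fix
$b\in Z$. The \emph{truncated paths} are the points of the closed set
\begin{equation}
L=\{(N,w)\in2^I\times Z\mid w(i)=b(i)\text{ for all }i\notin N\}.
\end{equation}
For $M\in\mathcal P$, define a continuous map $\iota_M\colon Z_M\to L$ by
$\iota_M(z)=(M,w)$, where $w$ agrees with $z$ on $M$ and with $b$
elsewhere. By \eqref{eq:below}, a Borel probability on $2^I\times Z$ is
defined by
\begin{equation}\label{eq:rho}
\rho_M(E)=\hat\zeta_M(\iota_M^{-1}(E)).
\end{equation}

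\begin{lemma}\label{lem:press}
Let $U\subseteq2^I\times Z$ be open and $c\ge0$. If
$\{M\in\mathcal P\mid\rho_M(U)>c\}$ is stationary, then there is a closed
set $F\subseteq U$ such that $\rho_M(F)>c$ for all $M$ in some club.
\end{lemma}

\begin{proof}
Fix a countable base for each $Z_i$, containing $Z_i$ itself. For finite
$s\subseteq I$, call a subset of $Z_s$ \emph{simple} if it is a finite
union of products of members of these bases. Each $Z_s$ has only countably
many simple subsets.

Suppose that $\rho_M(U)>c$. If $\iota_M(z)=(M,w_0)\in U$, then there are a
finite set $v\subseteq I$ and basic neighborhoods $V_i$ of $w_0(i)$ such
that $U$ contains every $(N,w)$ satisfying $N\cap v=M\cap v$ and
$w(i)\in\overline{V_i}$ for all $i\in v$. For $i\in v\setminus M$, the
condition on $w(i)$ is automatic when $(N,w)\in L$ and $i\notin N$,
because then $w(i)=b(i)=w_0(i)$. The boxes defined by the sets $V_i$,
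$i\in v\cap M$, cover $\iota_M^{-1}(U)$ as $z$ varies. By \eqref{eq:tau},
finitely many of them have a union of measure greater than $c$. Combining
these, there are finite sets $s_M\subseteq M$ and
$u_M\subseteq I\setminus M$ and a simple set $W_M\subseteq Z_{s_M}$ such
that $\zeta_{s_M}(W_M)>c$ and
\begin{equation}\label{eq:inside}
\{(N,w)\in L\mid s_M\subseteq N,\ u_M\cap N=\emptyset,\
w|s_M\in\overline{W_M}\}\subseteq U.
\end{equation}

There is a stationary family $\mathcal S$ on which $s_M$ and $W_M$ have
constant values $s$ and $W$. Since $\mathcal S$ is cofinal, sets
$M_\beta\in\mathcal S$ can be chosen recursively for $\beta<\theta$ so
that $M_\beta$ includes $u_{M_\alpha}$ for all $\alpha<\beta$. The sets
$u_\beta=u_{M_\beta}$ are then pairwise disjoint. Define $F$ to consist of
those $(N,w)\in L$ such that
\begin{gather}
s\subseteq N\text{ and }w|s\in\overline W,\label{eq:F1}\\
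w\text{ is $\zeta$-consistent on }N,\text{ and}\label{eq:F2}\\
\text{for each }\beta<\theta,\quad
u_\beta\cap N\ne\emptyset\implies a_\beta\in N.\label{eq:F3}
\end{gather}
Each of these is a conjunction of closed conditions on finitely many
coordinates of $(N,w)$, so $F$ is closed.

Let $(N,w)\in F$. By \eqref{eq:nopath}, \eqref{eq:at} and \eqref{eq:F2},
some $a_\beta$ is not in $N$. Then $u_\beta\cap N=\emptyset$ by
\eqref{eq:F3}, so \eqref{eq:inside} for $M_\beta$ shows that $(N,w)\in U$.
Thus $F\subseteq U$.

Finally, consider the club of sets $M$ that include $s$ and are closed
under the partial function sending each element of $u_\beta$ to $a_\beta$.
For such an $M$, \eqref{eq:F3} holds with $N=M$, and \eqref{eq:F2} holds
$\rho_M$-almost surely by \eqref{eq:tau}. Therefore
$\rho_M(F)=\zeta_s(\overline W)>c$.
\end{proof}

\begin{lemma}\label{lem:limit}
There is a regular Borel probability $\nu$ on $2^I\times Z$ such that, for
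every Borel set $E$,
\begin{equation}\label{eq:limit}
\rho_M(E)=\nu(E)\quad\text{for all $M$ in some club.}
\end{equation}
\end{lemma}

\begin{proof}
For open $U$, let $c(U)$ be the supremum of $0$ and of the numbers
$c\ge0$ that satisfy the hypothesis of lemma \ref{lem:press}. If
$0\le c<c(U)$, then that lemma gives $\rho_M(U)>c$ on a club. If $c>c(U)$,
then $\rho_M(U)\le c$ on a club by definition. Intersecting these clubs
over rational $c$ shows that $\rho_M(U)=c(U)$ on a club.

The Borel sets $E$ for which $\rho_M(E)$ is constant on some club form a
family that contains the open sets and is closed under complements and
countable disjoint unions. By Dynkin's lemma, it contains every Borel set.
Let $\nu(E)$ be the constant value. It is well defined and countably
additive, because countably many clubs have a common member.

By lemma \ref{lem:press}, $\nu(U)$ is the supremum of the measures of the
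closed subsets of $U$ whenever $U$ is open. The Borel sets that can be
approximated in measure both by closed subsets and by open supersets form
a $\sigma$-algebra. It contains the open sets, so $\nu$ is regular.
\end{proof}

\begin{theorem}\label{thm:small}
A product of separable metrizable spaces that has fewer than
$\aleph_\omega$ noncompact factors is a \Marik\ space.
\end{theorem}

\begin{proof}
Lemma \ref{lem:reduce}(i) will be used. Let $\mu$ be a nonzero Baire
measure, which may be assumed not to be $\tau$-additive. By lemmas
\ref{lem:part} and \ref{lem:size}, some marginal of $\mu$ on at most
$\kappa$ coordinates dominates a nonzero, locally null measure, and so is
not $\tau$-additive. Choose $A\subseteq T$ of least cardinality $\theta$
such that $\mu_A$ is not $\tau$-additive. Then
$\aleph_0<\theta\le\kappa<\aleph_\omega$, so $\theta$ is regular.

Apply lemma \ref{lem:part} to $\mu_A$, and let $B\subseteq X$ be the
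cylinder over the resulting set. The normalization $\zeta$ of $\mu|B$
satisfies \eqref{eq:below} and \eqref{eq:at}, with $Z=X$. Let $\nu$ be
given by lemma \ref{lem:limit}. The projection of $2^T\times X$ onto $X$
is closed because $2^T$ is compact, so the image of $\nu$ is regular. If a
Baire set $E$ is determined by a countable set $M_0$, then
$\rho_M(2^T\times E)=\zeta(E)$ for every $M\in\mathcal P$ that includes
$M_0$. By \eqref{eq:countable} and \eqref{eq:limit}, the image of $\nu$
extends $\zeta$.
\end{proof}

\section{Recording a guard in the unused coordinates}\label{sec:record}

For larger products, nothing ensures that the cardinal $\theta$ in the
last proof is regular. The remedy is to obtain \eqref{eq:at} from an
auxiliary process, and then to dispose of that process by means of a
closed map.

Let $C=\{0,1\}^\N$ be the Cantor set, and let $\theta\le\kappa$ be a
regular uncountable cardinal. Define a \emph{guard of length $\theta$} for
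$X$ to be a product $Y=\prod_{\beta<\theta}Y_\beta$ of subspaces of $C$,
together with a Baire probability $\gamma$ on $Y$, such that
\begin{gather}
\gamma\text{ is locally null, and}\label{eq:G1}\\
\text{each }C\setminus Y_\beta\text{ is a union of at most $\kappa$
closed sets.}\label{eq:G2}
\end{gather}
Throughout this section, $\mu$ is a locally null Baire probability on $X$,
and $(Y,\gamma)$ is a guard such that
\begin{equation}\label{eq:G3}
\text{each marginal of $\mu\times\gamma$ on fewer than $\theta$
coordinates is $\tau$-additive.}
\end{equation}
Let $I$ be the disjoint union of $T$ and $\theta$. The product
$Z=X\times Y$ and the measure $\zeta=\mu\times\gamma$ satisfy
\eqref{eq:below} and \eqref{eq:at}, with $A=\theta$. Let $b$, $\rho_M$ and
$\nu$ be as in section \ref{sec:trunc}.

The first step is to express membership in $Y$ by integers. Let
$J=\theta\times\kappa$. By \eqref{eq:G2}, there are closed sets $C_j$,
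possibly empty, such that
$C\setminus Y_\beta=\bigcup_{\xi<\kappa}C_{(\beta,\xi)}$. For
$j=(\beta,\xi)$ and $y\in Y$, let $g_j(y)$ be the least $n$ such that no
point of $C_j$ agrees with $y(\beta)$ in its first $n$ digits. This number
exists because $C_j$ is closed and omits $y(\beta)$. The function
$g_j\colon Y\to\N$ is continuous, since the event $g_j(y)=n$ depends only
on the first $n$ digits of $y(\beta)$. Moreover,
\begin{equation}\label{eq:trap}
\begin{gathered}
\text{if a net $y_k$ in $Y$ converges to $y\in C^\theta$, and if for each
$j$}\\
\text{the net $g_j(y_k)$ is eventually constant, then $y\in Y$.}
\end{gathered}
\end{equation}
Indeed, if $j=(\beta,\xi)$ and the eventual value is $n$, then $y(\beta)$
and $y_k(\beta)$ eventually share their first $n$ digits. Hence
$y(\beta)\notin C_j$.

The second step is to decide where these integers are to be written. Let
$T_1$ be the set of indices of the noncompact factors. For each $t\in T_1$,
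choose an injection $e_t\colon\N\to X_t$ whose range is closed and
discrete. By lemma \ref{lem:size}, choose $D\subseteq T$ such that
$|D|\le\kappa$ and $\mu_D$ is locally null. Since $|J\times D|=\kappa=|T_1|$,
there are functions $\sigma$ and $\pi$ such that
\begin{equation}\label{eq:onto}
t\mapsto(\sigma(t),\pi(t))\text{ maps $T_1$ onto }J\times D.
\end{equation}
Thus each $j\in J$ has a place reserved for it over every element of $D$.
Define $\Phi\colon2^I\times X\times Y\to X$ by
\begin{equation}\label{eq:Phi}
\Phi(N,x,y)(t)=
\begin{cases}
e_t(g_{\sigma(t)}(y))&\text{if }t\in T_1\setminus N,\\
x(t)&\text{otherwise.}
\end{cases}
\end{equation}
This map is continuous, because $t\in N$ is a clopen condition on $N$.
Define $H$ to be the set of triples $(N,x,y)$ such that
\begin{gather}
x(t)=b(t)\text{ for all }t\in T\setminus N,\label{eq:H1}\\
x\text{ is $\mu$-consistent on }N\cap T,\text{ and}\label{eq:H2}\\
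t\in N\cap T_1\implies\pi(t)\in N.\label{eq:H3}
\end{gather}
These are closed conditions on $(N,x)$, so $H$ is closed.

\begin{lemma}\label{lem:closed}
The restriction of $\Phi$ to $H$ is a closed map.
\end{lemma}

\begin{proof}
Let $F\subseteq H$ be closed, and let $(N_k,x_k,y_k)$ be a net in $F$
whose images $z_k$ converge to $z\in X$. It must be shown that
$z\in\Phi(F)$. After passing to a subnet, $N_k$ converges to some
$N\in2^I$ and $y_k$ converges to some $y\in C^\theta$.

If $t\in N\cap T$, then eventually $x_k(t)=z_k(t)$. If $t\in T\setminus N$,
then eventually $x_k(t)=b(t)$. Hence $x_k$ converges to a point $x\in X$,
and $(N,x)$ satisfies \eqref{eq:H1}--\eqref{eq:H3}. By \eqref{eq:nopath}
and \eqref{eq:H2}, there is a coordinate $d\in D\setminus N$.

Fix $j\in J$. By \eqref{eq:onto}, some $t\in T_1$ has $\sigma(t)=j$ and
$\pi(t)=d$. Then $t\notin N$ by \eqref{eq:H3}, so eventually
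$z_k(t)=e_t(g_j(y_k))$. This net converges in $X_t$, and the range of $e_t$
is closed and discrete. Therefore $g_j(y_k)$ is eventually constant. Since
$j$ was arbitrary, \eqref{eq:trap} shows that $y\in Y$. It follows that
$(N,x,y)\in F$, and $\Phi(N,x,y)=z$ by continuity.
\end{proof}

\begin{theorem}\label{thm:guard}
A locally null Baire probability $\mu$ on $X$ is extendable if $X$ has a
guard satisfying \eqref{eq:G3}.
\end{theorem}

\begin{proof}
Let $M\in\mathcal P$ be closed under $\pi$. Then \eqref{eq:H1} and
\eqref{eq:H3} hold on the range of $\iota_M$, and \eqref{eq:H2} holds
$\rho_M$-almost surely by \eqref{eq:tau}. These sets $M$ form a club, so
$\nu(H)=1$. Since $H$ is closed, $\nu$ restricts to a regular Borel
probability on $H$. By lemmas \ref{lem:reduce}(ii) and \ref{lem:closed},
the image of $\nu$ under $\Phi$ is regular.

Let $E$ be a Baire subset of $X$, determined by a countable set $M_0$. If
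$M_0\subseteq M$, then $\Phi(M,x,y)$ agrees with $x$ on $M_0$ by
\eqref{eq:Phi}. Hence $\rho_M(\Phi^{-1}(E))=\mu(E)$, whatever has been
recorded outside $M$. By \eqref{eq:limit},
$\nu(\Phi^{-1}(E))=\mu(E)$.
\end{proof}

\section{Existence of a guard}\label{sec:exist}

A guard of length $\omega_1$ is now constructed in ZFC. Its law is pulled
back from the coin-tossing measure $m$ on $C$, by way of sets that are
rich enough to meet every event of positive measure.

\begin{lemma}\label{lem:rich}
There is a decreasing family $\{Y_\beta\}_{\beta<\omega_1}$ of subsets of
$C$, with empty intersection, such that each $Y_\beta$ meets every Borel
set of positive $m$-measure.
\end{lemma}

\begin{proof}
There are $\cont$ pairs $(P,\beta)$ in which $P\subseteq C$ is a nonempty
perfect set and $\beta<\omega_1$. Enumerate them by the initial ordinal of
$\cont$. At the stage for $(P,\beta)$, fewer than $\cont$ points have been
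labelled, while $P$ has $\cont$ points. Give the label $\beta$ to an
unlabelled point of $P$. At the end, give the label $0$ to all points that
remain. Let $Y_\beta$ be the set of points whose label is at least $\beta$.
Every Borel set of positive measure contains a nonempty perfect set, and
so it meets $Y_\beta$.
\end{proof}

\begin{lemma}\label{lem:guard}
If $\kappa\ge\cont$, then $X$ has a guard of length $\omega_1$.
\end{lemma}

\begin{proof}
Take the sets $Y_\beta$ of lemma \ref{lem:rich}. Condition \eqref{eq:G2}
holds because $C\setminus Y_\beta$ is a union of at most $\cont$
singletons. For $\alpha<\omega_1$, the formula
$m_\alpha(E\cap Y_\alpha)=m(E)$, with $E\subseteq C$ Borel, unambiguously
defines a Borel probability on $Y_\alpha$. Let $\gamma_\alpha$ be its image
under the diagonal map $Y_\alpha\to\prod_{\beta<\alpha}Y_\beta$.

If $\alpha<\alpha'$, then $m_{\alpha'}(E\cap Y_{\alpha'})=m_\alpha(E)$ for
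every Borel subset $E$ of $Y_\alpha$. Thus $\gamma_\alpha$ is a marginal of
$\gamma_{\alpha'}$. By \eqref{eq:countable}, any countably many Baire
subsets of $Y$ are determined by the coordinates below a single $\alpha$.
The measures $\gamma_\alpha$ therefore define a countably additive Baire
probability $\gamma$ on $Y$.

To verify \eqref{eq:G1}, let $y\in Y$. Since the sets $Y_\beta$ have empty
intersection, $y(\beta)\ne y(0)$ for some $\beta$. Disjoint neighborhoods
of these two points define a box around $y$ that misses the diagonal in
the coordinates $0$ and $\beta$. That box is $\gamma$-null.
\end{proof}

\begin{theorem}\label{thm:large}
A product of separable metrizable spaces that has at least $\cont$
noncompact factors is a \Marik\ space. In particular, $\R^T$ and $\N^T$ are
\Marik\ spaces whenever $|T|\ge\cont$.
\end{theorem}

\begin{proof}
When $\theta=\omega_1$, condition \eqref{eq:G3} concerns countable
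products and is automatic. By lemma \ref{lem:guard} and theorem
\ref{thm:guard}, every locally null Baire probability is extendable. Apply
lemma \ref{lem:reduce}(i).
\end{proof}

Guards that require fewer coordinates are often available. Define
$\lambda$ to be the least cardinal such that $\R^\lambda$ carries a
locally null Baire probability. By lemma \ref{lem:part} and the results of
Moran (1968) and Kemperman and Maharam (1970), $\lambda$ exists and
$\aleph_1\le\lambda\le\cont$. Martin's axiom implies that $\lambda=\cont$
(Fremlin (1977)), and also that $\cont$ is regular.

\begin{lemma}\label{lem:lambda}
\textup{(i)} Every Baire measure on a product of fewer than $\lambda$
factors, each equal to $\R$ or $\N$, is $\tau$-additive.

\textup{(ii)} $\N^\lambda$ carries a locally null Baire probability.
\end{lemma}

\begin{proof}
If (i) failed, then by lemma \ref{lem:part} such a product would carry a
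locally null probability. The product is closed in the corresponding power
of $\R$, so the image of that probability under inclusion would also be
locally null. This contradicts the choice of $\lambda$.

For (ii), let $\mu$ be a locally null probability on $\R^\lambda$. Let
$\gamma$ be its image under the map that replaces each coordinate by the
integer part of its absolute value. Given $n\in\N^\lambda$, the compact set
$K=\prod_{\beta<\lambda}\{r\mid n(\beta)\le|r|\le n(\beta)+1\}$ is covered
by finitely many $\mu$-null boxes. Let $s$ be the finite set of
coordinates that they restrict. They also cover the cylinder over the
projection of $K$ to $\R^s$. Hence $\{n'\mid n'|s=n|s\}$ is a
$\gamma$-null box around $n$.
\end{proof}

\begin{theorem}\label{thm:powers}
If $\lambda$ is regular, then every power of $\R$ and every power of $\N$
is a \Marik\ space. If $\lambda=\aleph_1$, then so is every product of
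separable metrizable spaces.
\end{theorem}

\begin{proof}
Identify $\N$ with the discrete subspace of $C$ whose points have exactly
one nonzero digit. Its complement is the union of an open set and a point,
and hence of countably many closed sets. By lemma \ref{lem:lambda}(ii),
$\N^\lambda$ is therefore a guard of length $\lambda$ for any $X$ with
$\kappa\ge\lambda$.

Let $\mu$ be a locally null Baire probability on $X$. If $X$ is a power of
$\R$ or $\N$, then lemma \ref{lem:lambda}(i) gives both $\kappa\ge\lambda$
and \eqref{eq:G3}. If $\lambda=\aleph_1$, then lemma \ref{lem:size} gives
$\kappa\ge\lambda$ for an arbitrary $X$, and \eqref{eq:G3} is automatic. In
either case, apply theorem \ref{thm:guard} and lemma \ref{lem:reduce}(i).
\end{proof}

\section{Nonseparable factors and the undecided cases}\label{sec:metric}

In this section the factors $X_t$ are arbitrary nonempty metrizable
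spaces. Then \eqref{eq:countable} can fail, but a substitute for it holds
near a product of separable subspaces. Let $X'_t\subseteq X_t$ be nonempty,
closed and separable, and define
\begin{equation}
X'=\prod_{t\in T}X'_t,\qquad
Q_M=\{x\in X\mid x(t)\in X'_t\text{ for all }t\in M\}.
\end{equation}
The proof of the next lemma is a familiar type of $\Delta$-system
argument.

\begin{lemma}\label{lem:near}
For each Baire set $E\subseteq X$, there are a countable $M\subseteq T$ and
a Borel set $E'\subseteq X'_M$ such that
$E\cap Q_M=\{x\in Q_M\mid x|M\in E'\}$.
\end{lemma}

\begin{proof}
The conclusion persists when $M$ is enlarged to another countable set, so
the sets that satisfy it form a $\sigma$-algebra. Thus it suffices to show
that each continuous $f\colon X\to\R$ agrees, on some $Q_M$ with $M$
countable, with a continuous function of $x|M$.

On $X'$, $f(x)=g(x|M_0)$ for a countable $M_0$ and a continuous $g$. The
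function $h(x)=f(x)-g(x|M_0)$ is continuous on $Q_{M_0}$ and vanishes on
$X'$. Suppose that it does not vanish identically on $Q_M$ for any
countable $M\supseteq M_0$. For $\alpha<\omega_1$, recursively put
$M_\alpha=M_0\cup\bigcup_{\beta<\alpha}s_\beta$ and choose
$x_\alpha\in Q_{M_\alpha}$ with $h(x_\alpha)\ne0$. Then choose a finite set
$s_\alpha$ and a rational $\varepsilon_\alpha>0$ such that
$|h|>\varepsilon_\alpha$ at every point of $Q_{M_0}$ that agrees with
$x_\alpha$ on $s_\alpha$.

On an uncountable set of indices, $\varepsilon_\alpha$ has a constant
value $\varepsilon$ and the sets $s_\alpha$ form a $\Delta$-system with a
root $r$. Except possibly for the first of these indices,
$r\subseteq M_\alpha$, and so $x_\alpha|r\in X'_r$. Since $X'_r$ is
separable and metrizable, there are distinct indices $\alpha_n$ in the set
and a point $z\in X'$ such that $x_{\alpha_n}|r$ converges to $z|r$. Let
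$z_n$ agree with $x_{\alpha_n}$ on $s_{\alpha_n}$ and with $z$ elsewhere.
Then $z_n\in Q_{M_0}$ and $|h(z_n)|>\varepsilon$. The sets
$s_{\alpha_n}\setminus r$ are disjoint, so $z_n$ converges to $z$. This
contradicts $h(z)=0$.
\end{proof}

Call a cardinal \emph{measure-free} if no probability defined on all of
its subsets vanishes on every singleton. Marczewski and Sikorski (1948)
proved that a finite Borel measure on a metrizable space of measure-free
weight is concentrated on a closed, separable subspace.

\begin{theorem}\label{thm:metric}
Let $X$ be a product of metrizable spaces of measure-free weight. If the
number of noncompact factors is at least $\cont$ or less than
$\aleph_\omega$, then $X$ is a \Marik\ space. In particular, if $V=L$, then
every product of metrizable spaces is a \Marik\ space.
\end{theorem}

\begin{proof}
Let $\mu$ be a Baire measure on $X$. For each $t$, choose a nonempty,
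closed, separable set $X'_t$ on which the $t$-th marginal is concentrated.
If $X_t$ is not compact, add to $X'_t$ a countably infinite, closed,
discrete set. Then $X'$ has as many noncompact factors as $X$, and $Q_M$
has full measure whenever $M$ is countable.

For countable $M$ and Borel $E'\subseteq X'_M$, assign to the cylinder over
$E'$ in $X'$ the measure $\mu\{x\in Q_M\mid x|M\in E'\}$. This consistently
defines a Baire measure on $X'$. By theorem \ref{thm:small} or theorem
\ref{thm:large}, it has a regular Borel extension $\nu'$. Since $X'$ is
closed, $\nu(E)=\nu'(E\cap X')$ defines a regular Borel measure on $X$. By
lemma \ref{lem:near}, $\nu$ agrees with $\mu$ on Baire sets.

If $V=L$, then $\cont=\aleph_1$ and every cardinal is measure-free (Jech
(2003), chapters 10, 13 and 17). This gives the last assertion.
\end{proof}

Two cases escape these arguments. The first is that of a factor whose
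weight is not measure-free. The second is that of a product with $\kappa$
noncompact factors, where $\aleph_\omega\le\kappa<\cont$. There the cardinal
chosen in the proof of theorem \ref{thm:small} might be singular, while the
guard of lemma \ref{lem:guard} needs more coordinates than are available to
record it. For powers of the real line, theorems \ref{thm:large} and
\ref{thm:powers} reduce the second case further. If $\R^T$ is not a \Marik\
space, then $\lambda$ is singular and $\lambda\le|T|<\cont$. I do not know
whether a counterexample in that range is consistent.

\bigskip

\begingroup
\parindent=0pt
\parskip=3pt
\centerline{\bf References}

\hangindent=36pt Aldaz, J.~M., (1997), ``Borel Extensions of Baire
Measures,'' {\it Fund. Math.}, {\bf 154}, 275--293.

\hangindent=36pt Andersen, E.~Sparre, and B.~Jessen, (1948), ``On the
Introduction of Measures in Infinite Product Sets,'' {\it Danske Vid.
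Selsk. Mat.-Fys. Medd.}, {\bf 25}, no.~4.

\hangindent=36pt Bogachev, V.~I., (2007), {\it Measure Theory}, Volume II,
Springer, Berlin.

\hangindent=36pt Corson, H.~H., (1959), ``Normality in Subsets of Product
Spaces,'' {\it Amer. J. Math.}, {\bf 81}, 785--796.

\hangindent=36pt Engelking, R., (1989), {\it General Topology}, 2nd ed.,
Heldermann, Berlin.

\hangindent=36pt Fremlin, D.~H., (1977), ``Uncountable Powers of $\R$ Can
Be Almost Lindel\"of,'' {\it Manuscripta Math.}, {\bf 22}, 77--85.

\hangindent=36pt Green, E.~J., (2019), ``Individual-Level Randomness in a
Nonatomic Population,'' arXiv preprint.

\hangindent=36pt Jech, T., (2003), {\it Set Theory}, 3rd ed., Springer,
Berlin.

\hangindent=36pt Kemperman, J.~H.~B., and D.~Maharam, (1970),
``$\R^\cont$ Is Not Almost Lindel\"of,'' {\it Proc. Amer. Math. Soc.},
{\bf 24}, 772--773.

\hangindent=36pt Knowles, J.~D., (1967), ``Measures on Topological
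Spaces,'' {\it Proc. London Math. Soc.}, {\bf 17}, 139--156.

\hangindent=36pt Kojman, M., and H.~Michalewski, (2011), ``Borel
Extensions of Baire Measures in ZFC,'' {\it Fund. Math.}, {\bf 211},
197--223.

\hangindent=36pt Marczewski, E., and R.~Sikorski, (1948), ``Measures in
Non-Separable Metric Spaces,'' {\it Colloq. Math.}, {\bf 1}, 133--139.

\hangindent=36pt \Marik, J., (1957), ``The Baire and Borel Measure,''
{\it Czechoslovak Math. J.}, {\bf 7}, 248--253.

\hangindent=36pt Moran, W., (1968), ``The Additivity of Measures on
Completely Regular Spaces,'' {\it J. London Math. Soc.}, {\bf 43},
633--639.

\hangindent=36pt Nelson, E., (1959), ``Regular Probability Measures on
Function Space,'' {\it Ann. of Math.}, {\bf 69}, 630--643.

\hangindent=36pt Ohta, H., and K.~Tamano, (1990), ``Topological Spaces
Whose Baire Measure Admits a Regular Borel Extension,'' {\it Trans. Amer.
Math. Soc.}, {\bf 317}, 393--415.

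\hangindent=36pt Stone, A.~H., (1948), ``Paracompactness and Product
Spaces,'' {\it Bull. Amer. Math. Soc.}, {\bf 54}, 977--982.

\hangindent=36pt Wheeler, R.~F., (1983), ``A Survey of Baire Measures and
Strict Topologies,'' {\it Exposition. Math.}, {\bf 1}, 97--190.

\endgroup

\end{document}
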